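# Two-sided bounds on the shear viscosity of a hadronic gas mixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the shear viscosity $\eta$ of a relativistic quantum gas mixture, such as a gas of pions and nucleons, from above as well as from below. Chapman–Enskog calculations give only the lower side. We derive two explicit upper bounds for the linearized Boltzmann equations with energy- and angle-dependent cross sections. The first is a thermal integral of inverse transport cross sections and is exact for Maxwell molecules. The second has the relaxation-time form, with an explicit rate, and holds at any nucleon degeneracy. It supplies an error bound at every order of the polynomial expansion, and under stated conditions on the cross sections we prove that the resulting intervals shrink to $\eta$. Elastic data in a finite energy window already give a finite upper limit, which neither inelastic reactions nor unmeasured amplitudes can invalidate. We also prove that Fermi statistics alone produces a valley in $\eta/s$ near $\mu=m_N$, so such a valley need not signal the liquid-gas transition.

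## I. Introduction

The ratio of shear viscosity to entropy density measures how close QCD matter is to a perfect fluid. It has been conjectured to satisfy $\eta/s\ge1/4\pi$ (the KSS bound) [1], and in ordinary fluids it is smallest near a phase transition [2]. On the hadronic side of the transition it can be related to measured cross sections through kinetic theory.

Following earlier work [3,4], Itakura, Morimatsu and Otomo [5] treated the relativistic quantum Boltzmann equations of a pion-nucleon gas with amplitudes fitted to data. Using three polynomials per species, they found that $\eta/s$ falls to about $0.3$, which is small but above the KSS value. They also found a valley near $\mu=950$ MeV and, like Ref. [4], associated it with the liquid-gas transition.

Later studies added many species [6] or used Green–Kubo simulations [7]. The first Chapman–Enskog approximation is now known for massless mixtures with all $2\leftrightarrow2$ processes [8]. Simulations exceed it by 3–9% on average, a difference attributed to higher orders [9]. For massless classical hard spheres the expansion has been carried to very high order [10].

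A truncated Chapman–Enskog solution is a lower bound on $\eta$. It can therefore show that a given kinetic model respects the KSS bound. It cannot prove that $\eta/s$ is small, and agreement between successive orders does not bound the remainder.

The general route to upper bounds is due to Jensen, Smith and Wilkins [11]. It requires a positive operator that lies below the collision operator and can be inverted. Explicit estimates of this kind exist for classical nonrelativistic gases [12], while relativistic coercivity is usually proved by compactness, which gives no constant [13]. Gavassino's upper bound on $\eta$ [14] takes the relaxation gap as an input. We know of no explicit upper bound for a relativistic quantum mixture with general cross sections.

Here we construct two. Both use the geometry of the sphere of two-particle states at fixed total four-momentum. Section II sets up the kinetic theory. Section III gives the bounds, their range of validity and their applications, including the valley. Section IV is a summary, and the longer calculations are in the Appendices.

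## II. Kinetic theory of the mixture

### A. Linearized quantum Boltzmann equations

We consider finitely many species $a$, with mass $m_a>0$, degeneracy $g_a$ and equilibrium distribution

$$
f_a=\frac1{e^{\beta(E-\mu_a)}-\epsilon_a},\qquad \tilde f_a=1+\epsilon_af_a,\qquad \beta=\frac1T .
$$

Here $\epsilon_a=1,-1,0$ for Bose, Fermi and Boltzmann statistics, and $\mu_a<m_a$ for bosons. The model of Ref. [5] has $a=\pi,N$, with $\mu_\pi=0$ and $\mu_N=\mu$. As there, $s$ is the ideal-gas entropy density, so bounds on $\eta$ are also bounds on $\eta/s$.

We write $\int_{a,p}=g_a\int d^3p/(2\pi)^3$ and $\langle\phi,\psi\rangle=\sum_a\int_{a,p}\phi_a\psi_a$. We also put $t_a=\inf\tilde f_a$. This equals $[1+e^{\beta(\mu_a-m_a)}]^{-1}$ for fermions and $1$ otherwise.

Let $A$ be the symmetric traceless velocity gradient, normalized to ${\rm tr}A^2=1/2$. The shear perturbation is

$$
\delta f_a=-\beta f_a\tilde f_a\phi_a,\qquad \phi_a=B_a(p)\,\hat{\bf p}\cdot A\hat{\bf p}. \tag{1}
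$$

All trial functions below have this form. With ${\bf v}_p={\bf p}/E_p$, the linearized equations are $L\phi=S$, where

$$
S_a=f_a\tilde f_a\,{\bf p}\cdot A{\bf v}_p,\qquad
(L\phi)_a=\sum_b\int_{b,k}v\int d\sigma_{ab}\,f_a(p)f_b(k)\tilde f_a(p')\tilde f_b(k')\,\Delta\phi . \tag{2}
$$

Here $v$ is the Møller velocity and $\Delta\phi=\phi_a({\bf p})+\phi_b({\bf k})-\phi_a({\bf p}')-\phi_b({\bf k}')$.

The spin-isospin averaged cross section is $d\sigma_{ab}=\sigma_{ab}({\sf s},{\bf n}\cdot{\bf n}')\,d{\bf n}'$, where ${\bf n},{\bf n}'$ are the directions of particle $a$ in the center-of-mass (CM) frame. It includes the factor $1/2$ for $a=b$. We assume that total cross sections are at most $C(q^{-2}+q^K)$ for some $C,K$, with $q$ the CM momentum. The transport cross sections are

$$
\sigma^{(\ell)}_{ab}({\sf s})=\int d\sigma_{ab}\,[1-P_\ell({\bf n}\cdot{\bf n}')].
$$

### B. Shear viscosity coefficient

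Let $dW$ be the positive measure obtained by applying $\sum_a\int_{a,p}$ to the weight in Eq. (2). It is symmetric under exchange of the two particles and under exchange of initial and final states. Hence

$$
D(\phi,\psi)\equiv\langle\psi,L\phi\rangle=\frac14\int dW\,\Delta\phi\,\Delta\psi ,\qquad D(\phi)\equiv D(\phi,\phi)\ge0 .
$$

The viscosity has the standard variational form [11]

$$
\eta=\sup_\phi J[\phi],\qquad J[\phi]=\beta\,[\,2\langle S,\phi\rangle-D(\phi)\,]. \tag{3}
$$

The supremum runs over functions that are square integrable against both $f\tilde f$ and $dW$. A solution of $L\phi=S$ in this space attains it and gives the usual expression $\eta=(\beta/15)\sum_a\int_{a,p}f_a\tilde f_a\,p^2B_a/E$.

Let $V_N$ be the space in which each $B_a$ is a polynomial in $p$ of degree less than $N$, and let $\eta_N^-=\sup_{V_N}J$. The quantity computed in Ref. [5] is $\eta_3^-$. Polynomials are dense in $L^2$ of any measure on the half-line with a finite exponential moment. Therefore $\eta_N^-$ increases to $\eta$, and polynomial trial functions suffice in Eq. (3).

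For a polynomial $\phi$ with residual $R=S-L\phi$, expanding $J[\phi+\psi]$ gives

$$
\eta-J[\phi]=\beta\sup_\psi\,[\,2\langle R,\psi\rangle-D(\psi)\,]. \tag{4}
$$

Our task is to bound the right-hand side.

### C. Kinematics of binary collisions

Fix the total four-momentum $P=(P_0,{\bf P})$. Put ${\bf e}={\bf P}/|{\bf P}|$, $\gamma=P_0/\sqrt{\sf s}$, $u={\bf n}\cdot{\bf e}$ and $\alpha=({\sf s}+m_a^2-m_b^2)/2{\sf s}$. Parallel and perpendicular components refer to ${\bf e}$. Boosting from the CM frame gives

$$
{\bf p}=\alpha{\bf P}+q({\bf n}_\perp+\gamma{\bf n}_\parallel),\qquad E_p=\alpha P_0+q|{\bf P}|u/\sqrt{\sf s}.
$$

Using $v=q\sqrt{\sf s}/E_pE_k$, the identity $E_k{\bf p}-E_p{\bf k}=P_0{\bf p}-E_p{\bf P}$ and two-body phase space, we find

$$
{\bf v}_p-{\bf v}_k=v\,(\gamma{\bf n}_\perp+{\bf n}_\parallel),\qquad v\,d^3p\,d^3k=q^2\,d^4P\,d{\bf n}. \tag{5}
$$

Equation (5) and the formula for ${\bf p}$ also hold for nonrelativistic kinematics, with $\gamma=1$ and $\alpha=m_a/(m_a+m_b)$. The same is then true of Theorems 1 and 2 below.

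On the sphere of directions ${\bf n}$, define $\Phi=\phi_a({\bf p})+\phi_b({\bf k})$ and $w=\tilde f_a(p)\tilde f_b(k)$. The weight $w$ depends on ${\bf n}$ only through $u$. Also $f_af_b=Mw$, where $M=e^{-\beta(P_0-\mu_a-\mu_b)}$. With $c_{ab}=g_ag_b/(2\pi)^6$,

$$
D(\phi)=\frac12\sum_{a,b}c_{ab}\int d^4P\,q^2M\,{\cal E}(\Phi),\qquad
{\cal E}(\Phi)=\frac12\int d{\bf n}\,d{\bf n}'\,\sigma_{ab}\,ww'\,(\Phi-\Phi')^2 . \tag{6}
$$

Our integrals are invariant under rotations of $A$, so their integrands may be averaged over the orientation of $A$. For any vectors ${\bf x},{\bf y}$ this average is

$$
\overline{({\bf x}\cdot A{\bf y})^2}=\frac{3\,{\bf x}^2{\bf y}^2+({\bf x}\cdot{\bf y})^2}{60}. \tag{7}
$$

## III. Analytic results

### A. Upper bound from transport cross sections

The first bound follows the idea of Thomson's principle for electrical networks [15]: any flow with the correct source bounds the resistance from above. The new step is an explicit flow for the collision problem. By rotational covariance, a residual has the form $R_a=r_a(E_p)\,{\bf p}\cdot A{\bf v}_p$.

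**Theorem 1.** *Let $\phi$ be a polynomial trial function. Suppose that bounded, exponentially decreasing functions $h_{ab}(P_0)$ satisfy*

$$
\sum_b\int_{b,k}h_{ab}(E_p+E_k)=r_a(E_p). \tag{8}
$$

*Put $X_2=h_{ab}+h_{ba}$ and $X_1=\alpha h_{ab}-(1-\alpha)h_{ba}$. Then $J[\phi]\le\eta\le J[\phi]+U$, where*

$$
U=2\pi\beta\sum_{a,b}\frac{c_{ab}}{t_a^2t_b^2}\int d^4P\,\frac{q^2}{M}
\left[\frac{X_2^2\,q^2(\gamma^4+8\gamma^2+1)}{150\,\sigma^{(2)}_{ab}}
+\frac{X_1^2\,{\bf P}^2(3\gamma^2+2)}{90\,\sigma^{(1)}_{ab}}\right]. \tag{9}
$$

*In particular, if $\mu_a<m_a$ for all $a$, then $\eta\le U$ with*

$$
h_{ab}(P_0)=\theta_{ab}\sum_{j\ge1}\frac{j\,\epsilon_a^{\,j-1}\,e^{-j\beta(P_0-\mu_a)}}{\int_{b,k}e^{-j\beta E_k}}, \tag{10}
$$

*for any constants obeying $\sum_b\theta_{ab}=1$.*

*Proof.* Consider the pair function

$$
H_{ab}({\bf p},{\bf k})=(h_{ab}{\bf p}-h_{ba}{\bf k})\cdot A({\bf v}_p-{\bf v}_k).
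$$

It is symmetric under $(a,{\bf p})\leftrightarrow(b,{\bf k})$. Integration over the direction of ${\bf k}$ removes the terms odd in ${\bf k}$. It also removes ${\bf k}\cdot A{\bf v}_k$, because $A$ is traceless. Equation (8) then gives $\sum_b\int_{b,k}H_{ab}=R_a$.

Take a polynomial $\psi$ and let $\Psi=\psi_a({\bf p})+\psi_b({\bf k})$. By the symmetry of $H_{ab}$ and Eq. (5),

$$
\langle R,\psi\rangle=\frac12\sum_{a,b}c_{ab}\int d^4P\,q^2\int d{\bf n}\,(qX_2Y_2+X_1Y_1)\,\Psi , \tag{11}
$$

where

$$
Y_2=({\bf n}_\perp+\gamma{\bf n}_\parallel)\cdot A(\gamma{\bf n}_\perp+{\bf n}_\parallel),\qquad
Y_1={\bf P}\cdot A(\gamma{\bf n}_\perp+{\bf n}_\parallel).
$$

The function $Y_2$ is a quadratic form in ${\bf n}$ with mean $\gamma\,{\rm tr}A/3=0$. It is thus a pure $\ell=2$ harmonic for every boost $\gamma$. The function $Y_1$ is a pure $\ell=1$ harmonic. So Eq. (11) contains no $\ell=0$ component, the one component that collisions do not damp.

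We have $ww'\ge t_a^2t_b^2$. The addition theorem for spherical harmonics therefore gives

$$
{\cal E}(\Psi)\ge t_a^2t_b^2\sum_\ell\sigma_{ab}^{(\ell)}\int d{\bf n}\,\Psi_\ell^2 .
$$

Insert this and Eq. (11) into Eq. (4), and apply $2xy-\lambda y^2\le x^2/\lambda$ for each $P$ and $\ell$. By Eq. (7), the averages of $\overline{Y_2^2}$ and $\overline{Y_1^2}$ over ${\bf n}$ are $(\gamma^4+8\gamma^2+1)/150$ and ${\bf P}^2(3\gamma^2+2)/90$. This gives Eq. (9).

For $\phi=0$ we have $r_a=f_a\tilde f_a=\sum_jj\epsilon_a^{j-1}e^{-j\beta(E-\mu_a)}$, so Eq. (10) solves Eq. (8) term by term. Its $j$th term is $O(j^{5/2}e^{-j\beta(P_0-m_b-\mu_a)})$. Since $P_0\ge m_a+m_b$, the series converges absolutely and decreases exponentially. ∎

For the pion-nucleon gas, Eqs. (9) and (10) bound $\eta$ at every $T$ and every $\mu<m_N$. They involve only two-dimensional integrals of $1/\sigma^{(2)}_{\pi\pi}$, $1/\sigma^{(2)}_{NN}$ and $1/\sigma^{(1,2)}_{\pi N}$, and no integral equation has to be solved.

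### B. One-component gas

To see how tight the bound is, take one species with Boltzmann statistics. Put $z=m/T$ and $x=\sqrt{\sf s}/T$. Appendix A gives $\eta^-\le\eta\le\eta^+$, with

$$
\eta^-=\frac{480\,T\,z^6K_3(z)^2}{\int_{2z}^\infty dx\,(x^2-4z^2)^3\,[x^2K_1+2xK_2+\frac43K_3]\,\sigma^{(2)}}, \tag{12}
$$

$$
\eta^+=\frac{T}{240\,z^4K_2(z)^2}\int_{2z}^\infty dx\,(x^2-4z^2)^2\,\frac{2x^2K_1+6xK_2+3K_3}{\sigma^{(2)}}. \tag{13}
$$

The Bessel functions inside the integrals have argument $x$. Equation (12) is the known first Chapman–Enskog approximation [16]. Equation (13) is its counterpart from above.

#### 1. Nonrelativistic gas

For nonrelativistic kinematics the pair becomes

$$
\frac{2T}{\langle v\sigma^{(2)}\rangle}\;\le\;\eta\;\le\;2T\left\langle\frac1{v\sigma^{(2)}}\right\rangle , \tag{14}
$$

where the average has weight proportional to $y^{5/2}e^{-y}dy$, with $y=q^2/mT$. The viscosity thus lies between a harmonic and an arithmetic mean. They coincide for Maxwell molecules, so the constant in Eq. (9) cannot be lowered. For hard spheres their ratio is $256/75\pi\simeq1.087$, while the accepted viscosity is $1.016$ times the lower bound [17].

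#### 2. Massless hard spheres

For $m=0$ and a constant isotropic cross section $\sigma$, Eqs. (12) and (13) give $6/5\le\eta\sigma/T\le31/20$. A two-term trial function in Theorem 1 narrows this to (Appendix A)

$$
\frac{54}{43}\le\frac{\eta\sigma}{T}\le\frac{54}{43}+\frac{279}{7396},
\qquad\text{so that}\qquad 1.2558<\frac{\eta\sigma}{T}<1.2936 . \tag{15}
$$

This interval is 3% wide and contains the high-order numerical value $1.2676$ [10].

#### 3. Nondegenerate nucleon gas

With the $s$-wave effective-range amplitudes, the cross section averaged over the sixteen spin-isospin states is

$$
\sigma^{(2)}=\frac{3\pi}2\sum_{c}\frac1{d_c},\qquad
d_c=\frac1{a_c^2}+\Big(1-\frac{r_c}{a_c}\Big)q^2+\frac{r_c^2q^4}4 .
$$

Here $c$ labels the singlet and triplet channels, with scattering lengths $a_c$ and effective ranges $r_c$.

On the left of Eq. (14) we use $d_c\ge r_c(1-r_c/a_c)^{1/2}q^3$. On the right we apply Jensen's inequality, with weight $y^2e^{-y}/2$, to the concave function $(\sum_c1/d_c)^{-1}$. This gives

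$$
\frac{5(mT)^2}{3\pi\sum_c r_c^{-1}(1-r_c/a_c)^{-1/2}}\le\eta\le\frac{32\sqrt{mT}}{45\pi^{3/2}\sum_c1/\bar d_c}, \tag{16}
$$

where $\bar d_c=a_c^{-2}+3(1-r_c/a_c)mT+3r_c^2(mT)^2$.

The $np$ parameters quoted in Ref. [5] are $(a,r)=(-23.7,\,2.73)$ fm and $(5.42,\,1.73)$ fm. With $m=939$ MeV and $T=10$ MeV, Eq. (16) gives $0.029<\eta<0.044\ {\rm fm}^{-3}$ for this model.

### C. Pion-nucleon gas at arbitrary degeneracy

#### 1. An explicit relaxation rate

Equation (10) is unavailable for $\mu\ge m_N$. We therefore derive a second bound, which keeps the statistical factors exactly and accepts any residual. On each collision sphere define

$$
\kappa_j(u,u')=\int_0^{2\pi}d\varphi\,\cos j\varphi\;\sigma_{ab}\big({\sf s},\,uu'+\sqrt{1-u^2}\sqrt{1-u'^2}\cos\varphi\big),
$$

$$
\Gamma_j(u)=\int_{-1}^1du'\,w(u')\,\big[\kappa_0(u,u')-|\kappa_j(u,u')|\big]\ge0,\qquad j=1,2 .
$$

For isotropic scattering, $\Gamma_1$ and $\Gamma_2$ both equal the total cross section times the mean of $w$. Now set

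$$
\nu_a(p)=\frac{3}{2\tilde f_a(p)\,p^4}\sum_b\int_{b,k}v\,f_b(k)\,
\frac{p_\perp^4\,{\bf P}^2}{p_\perp^2/\Gamma_1+4k_\parallel^2/\Gamma_2}, \tag{17}
$$

with the integrand read as zero where $\Gamma_1\Gamma_2=0$.

**Theorem 2.** *Every shear perturbation satisfies*

$$
D(\phi)\ge\sum_a\int_{a,p}f_a\tilde f_a\,\nu_a\,\phi_a^2 . \tag{18}
$$

*Consequently, for every polynomial trial function,*

$$
J[\phi]\le\eta\le J^+[\phi]\equiv J[\phi]+\beta\sum_a\int_{a,p}\frac{(S-L\phi)_a^2}{f_a\tilde f_a\,\nu_a}. \tag{19}
$$

*In particular,*

$$
\eta\le\frac{\beta}{15}\sum_a\int_{a,p}\frac{p^4}{E_p^2}\,\frac{f_a\tilde f_a}{\nu_a(p)}. \tag{20}
$$

*Proof.* The form ${\cal E}$ is invariant under rotations about ${\bf e}$. It is therefore a sum of nonnegative contributions from the azimuthal harmonics $\Phi_j$ of $\Phi$. For $\Phi_j=F(u)\cos(j\varphi-\varphi_0)$ with $j\ge1$,

$$
{\cal E}(\Phi_j)=\frac\pi2\int du\,du'\,ww'\,[\kappa_0(F^2+F'^2)-2\kappa_jFF']
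\ge\int d{\bf n}\,w\,\Gamma_j\Phi_j^2 ,
$$

where $F'=F(u')$ and we used $2|FF'|\le F^2+F'^2$. Dropping $j=0$ and using Eqs. (5) and (6),

$$
D(\phi)\ge\frac12\sum_{a,b}\int_{a,p}\int_{b,k}v\,f_af_b\,(\Gamma_1\Phi_1^2+\Gamma_2\Phi_2^2). \tag{21}
$$

Write ${\bf p}=p_\parallel{\bf e}+p_\perp{\bf e}_1$ and ${\bf k}=k_\parallel{\bf e}-p_\perp{\bf e}_1$, and let ${\bf e}_2={\bf e}\times{\bf e}_1$. With $G_p=B_a(p)/p^2$ and $G_k=B_b(k)/k^2$,

$$
\Phi_1=2p_\perp Z_1\,{\bf e}\cdot A{\bf e}_1,\qquad Z_1=p_\parallel G_p-k_\parallel G_k,
$$

$$
\Phi_2=\tfrac12p_\perp^2Z_2\,({\bf e}_1+{\bf e}_2)\cdot A({\bf e}_1-{\bf e}_2),\qquad Z_2=G_p+G_k .
$$

These two harmonics determine the one-particle function pointwise, because

$$
|{\bf P}|\,G_p=Z_1+k_\parallel Z_2 .
$$

Equation (7) and the Cauchy–Schwarz inequality then give

$$
\Gamma_1\overline{\Phi_1^2}+\Gamma_2\overline{\Phi_2^2}
=\frac{\Gamma_1p_\perp^2Z_1^2}5+\frac{\Gamma_2p_\perp^4Z_2^2}{20}
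\ge\frac{G_p^2\,p_\perp^4\,{\bf P}^2}{5\,(p_\perp^2/\Gamma_1+4k_\parallel^2/\Gamma_2)} .
$$

Since $\overline{\phi_a^2}=p^4G_p^2/15$, inserting this in Eq. (21) proves Eq. (18). Using Eq. (18) in Eq. (4) and completing the square, as in Ref. [11], gives Eq. (19). The choice $\phi=0$ gives Eq. (20). ∎

Equation (20) has the form of the relaxation-time approximation. With the rate (17), it is an inequality for the full collision operator.

#### 2. Convergence of the bounds

Define $\eta_N^+=\inf_{V_N}J^+$. Like $\eta_N^-$, it is found by optimizing a quadratic function of finitely many coefficients.

**Theorem 3.** *Suppose that the total cross sections are bounded and that $\nu_a\ge c/E_p^2$ for some $c>0$. The second condition holds whenever every $\sigma_{aa}({\sf s},\cos\theta)$ is bounded below by a positive constant. Then*

$$
\eta_1^-\le\eta_2^-\le\dots\le\eta\le\dots\le\eta_2^+\le\eta_1^+<\infty,
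\qquad \eta_N^+-\eta_N^-\to0 . \tag{22}
$$

The proof is in Appendix B. The expansion used in Ref. [5] thus acquires a stopping rule: any prescribed accuracy is reached at a finite order, and the calculation itself shows when it has been reached.

#### 3. Range of validity

Hadronic amplitudes are fitted over a finite energy range, and Eq. (2) omits inelastic reactions. A lower bound on $\eta$ can be spoiled by either omission. An upper bound can be made immune to both.

**Corollary.** *Suppose that for each species $\sigma_{aa}\ge\sigma_0>0$ at all angles in some open interval of ${\sf s}$ above threshold. Compute $\nu_a$ from the elastic cross sections in any known energy range containing these intervals, setting them to zero elsewhere. Then the right-hand side of Eq. (20) is finite. It bounds $\eta$ for every continuation of the amplitudes, and in the presence of any further reactions among the same species that obey detailed balance.*

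*Proof.* Each omitted process adds to $D$ the integral of $(\sum_{\rm in}\phi-\sum_{\rm out}\phi)^2$ against a positive measure, and leaves $S$ unchanged. By Eq. (3) it cannot increase $\eta$. Finiteness is proved in Appendix B. ∎

All our statements concern the kinetic equations. Applying them to hadronic matter still requires a dilute gas, as discussed in Ref. [5]. Any further species that is appreciably populated must be included in the sums.

#### 4. Valley structure at low temperature

In the region of the valley, pions are exponentially rare and nucleons are nonrelativistic. We therefore consider a nonrelativistic one-component Fermi gas. It is well known that Pauli blocking raises the viscosity of such a gas [18]. Even so, a minimum of $\eta/s$ in nucleonic matter is often read as a signal of the liquid-gas transition [4,5,19]. Two-sided bounds show that a minimum occurs for a whole class of interactions.

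**Theorem 4.** *Let $\sigma_-/4\pi\le\sigma({\sf s},\cos\theta)\le\sigma_+/4\pi$ with $\sigma_->0$, and put $\xi=(\mu-m)/T$. There is a function $F$, independent of the interaction, of $m$ and of $T$, such that*

$$
\frac{F(\xi)}{\sigma_+mT}\le\frac\eta s\le\frac{F(\xi)}{\sigma_-mT}. \tag{23}
$$

*It is finite for $\xi<0$. For some $c>0$ it obeys $F\ge c\,e^{|\xi|}/|\xi|$ as $\xi\to-\infty$ and $F\ge c\,\xi^2$ as $\xi\to+\infty$. Hence, at every $T$, the ratio $\eta/s$ attains its minimum over $\mu$ in $|\mu-m|\le\xi_0T$, where $\xi_0$ depends only on $\sigma_+/\sigma_-$.*

*Proof.* By Eq. (3), $\eta$ lies between the viscosities for the two constant cross sections. Rescaling momenta by $\sqrt{mT}$ gives Eq. (23). Theorem 1 shows that $F$ is finite for $\xi<0$, and Appendix C proves the two growth estimates.

Choose $\xi_0>1$ so that $F(\xi)>2(\sigma_+/\sigma_-)F(-1)$ for $|\xi|\ge\xi_0$. There $\eta/s$ exceeds twice its value at $\xi=-1$. The minimum is attained because $\eta$ is a supremum of continuous functions of $\mu$, and so is lower semicontinuous. ∎

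For a constant cross section Eq. (23) is an equality. The valley then has a width in $\mu$ proportional to $T$ and a vertical scale proportional to $1/T$, so it flattens as $T$ rises. This flattening was the main support for the liquid-gas interpretation in Ref. [5]. Here it occurs with an ideal equation of state and without any attraction. The theorem does not exclude an effect of the real transition on $\eta/s$, but it shows that a valley obtained from Eq. (2) does not establish one.

## IV. Summary

We have enclosed the shear viscosity of a relativistic quantum gas mixture between explicit bounds. Equation (9) bounds it by inverse transport cross sections. Equation (19) holds at any degeneracy and bounds the error of any polynomial approximation, and under the conditions of Theorem 3 these error bounds tend to zero. A finite upper limit follows from elastic data in a finite energy window. The low-temperature valley of $\eta/s$ appears without any phase transition.

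We have evaluated the bounds only where this can be done in closed form. The integrals for the fitted amplitudes of Ref. [5] remain to be computed. Where resonances make the cross sections vary strongly, the lowest-order interval should be wider than in our examples, and higher orders will be needed.

## Appendix A: One-component integrals

For Boltzmann statistics the density is $\rho=gm^2TK_2(z)e^{\beta\mu}/2\pi^2$. Equation (10) gives $h=M/\rho$, so $X_2=2M/\rho$ and $X_1=0$. Put $\gamma=\cosh\tau$. Then

$$
d^4P=4\pi T^4x^3\sinh^2\tau\,dx\,d\tau,\qquad q^2=\frac{T^2(x^2-4z^2)}4,\qquad
\frac{c_{aa}M}{\rho^2}=\frac{e^{-x\gamma}}{16\pi^2m^4T^2K_2(z)^2}.
$$

We also need

$$
\int_0^\infty d\tau\,\sinh^{2j}\tau\;e^{-x\cosh\tau}=(2j-1)!!\,\frac{K_j(x)}{x^j}.
$$

Since $\gamma^4+8\gamma^2+1=10+10\sinh^2\tau+\sinh^4\tau$, Eq. (9) becomes Eq. (13).

For the lower bound take $\phi_0={\bf p}\cdot A{\bf p}$, for which $\langle S,\phi_0\rangle=\rho mT^2K_3(z)/K_2(z)$. The nonconstant part of $\Phi$ is an $\ell=2$ harmonic with mean square $4q^4[2+2\gamma^2+(2\gamma^2+1)^2/9]/75$. The same integrals turn $\beta\langle S,\phi_0\rangle^2/D(\phi_0)$ into Eq. (12). With nonrelativistic kinematics, $\gamma=1$ and the ${\bf P}$ integral is Gaussian, which gives Eq. (14).

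Now take $m=0$, isotropic scattering and $T=\sigma=1$. The proof of Theorem 1 still applies, since all its integrals converge. The values $6/5$ and $31/20$ follow from

$$
\int_0^\infty x^kK_j(x)\,dx=2^{k-1}\,\Gamma\Big(\frac{1+k+j}2\Big)\Gamma\Big(\frac{1+k-j}2\Big).
$$

Let $\phi_1=E\phi_0$ and write $p^\mu=P^\mu/2+Q^\mu$. The sphere average of $Q^\mu Q^\nu$ is $(P^\mu P^\nu-{\sf s}g^{\mu\nu})/12$. Hence the mean of $\Phi$ is $\frac23{\bf P}\cdot A{\bf P}$ for $\phi_0$ and $\frac12P_0\,{\bf P}\cdot A{\bf P}$ for $\phi_1$. With $v=1-\hat{\bf p}\cdot\hat{\bf k}$ and the thermal moments $\langle k\rangle=3$, $\langle k^2\rangle=12$, we obtain

$$
L\phi_0=\frac\rho3\,(E+4)\,S,\qquad L\phi_1=\frac\rho2\,(E^2-E+8)\,S .
$$

Choose $\phi=(39\phi_0-2\phi_1)/86\rho$. Its residual has $r=f\,(E^2-14E+42)/86$ and is orthogonal to $\phi_0$ and $\phi_1$. Thus $J[\phi]=\langle S,\phi\rangle=54/43$. Equation (8) is solved by

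$$
h=\frac M\rho\,\frac{P_0^2-20P_0+90}{86}.
$$

At fixed $\gamma$, the integral that gave $31/20$ has the normalized weight $P_0^7e^{-P_0}/7!$. The mean of $(P_0^2-20P_0+90)^2$ with this weight is $180$. Therefore $U=(31/20)(180/86^2)=279/7396$, which proves Eq. (15).

## Appendix B: Finiteness and convergence

Below, $c$ and $C$ are positive constants that may depend on the equilibrium state and the cross sections.

### 1. Lower bounds on the rate

Suppose $\sigma_{aa}\ge\sigma_0$ for ${\sf s}\in I$. A constant does not contribute to $\kappa_1$ or $\kappa_2$, so $\Gamma_j\ge4\pi\sigma_0t_a^2$ there. Let $\vartheta$ be the angle between ${\bf p}$ and ${\bf k}$. We have $p_\perp=pk\sin\vartheta/|{\bf P}|$ and $p_\perp^2+4k_\parallel^2\le4k^2$. Keeping only $b=a$ in Eq. (17),

$$
\nu_a(p)\ge c\int_{{\sf s}\in I}d^3k\;v\,f_a(k)\,\frac{k^2\sin^4\vartheta}{|{\bf p}+{\bf k}|^2}. \tag{B1}
$$

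*All energies.* For $\vartheta\ge\pi/2$,

$$
v^2=(1-{\bf v}_p\cdot{\bf v}_k)^2-(1-v_p^2)(1-v_k^2)\ge v_k^2 .
$$

Restricting Eq. (B1) to these angles and to a fixed shell of $k$ gives $\nu_a\ge c/E_p^2$, as stated in Theorem 3.

*A finite window.* Let $(E^*,{\bf k}^*)$ be the partner's four-momentum in the rest frame of the first particle, with the third axis along ${\bf p}$. Then ${\sf s}=2m_a(m_a+E^*)$, and $E^*-|{\bf k}^*|<m_a$ for ${\bf k}^*\ne0$. So there is a compact set of ${\bf k}^*$, of positive volume and independent of $p$, on which

- ${\sf s}\in I$;
- the boost-invariant transverse momentum $k\sin\vartheta$ is at least $c$;
- $E^*+k_3^*\le\lambda m_a$ for some $\lambda<1$.

On this set,

$$
E_k=\frac{E_pE^*+pk_3^*}{m_a}\le\lambda E_p+|{\bf k}^*|,\qquad v\,d^3k=\frac{q\sqrt{\sf s}}{E_pE^*}\,d^3k^* .
$$

Equation (B1) now gives $\nu_a\ge cE_p^{-5}e^{-\lambda\beta E_p}$. Since $f_a\tilde f_a\le Ce^{-\beta E_p}$ and $\lambda<1$, the integral (20) converges. This completes the proof of the Corollary.

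### 2. Proof of Theorem 3

The ordering in Eq. (22) follows from Theorem 2 and $V_N\subset V_{N+1}$. We already know that $\eta_N^-\to\eta$.

Let ${\cal H}_\pm$ be the spaces of shear perturbations with squared norms $\sum_a\int_{a,p}f_a\tilde f_aE^{\pm2}\phi_a^2$. The dual ${\cal H}_-^*$ has weight $E^2/f\tilde f$ and contains $S$. Since $J[\phi]\le\eta$ and $\nu_a\ge c/E^2$,

$$
0\le J^+[\phi]-\eta\le C\,\|S-L\phi\|^2_{{\cal H}_-^*}.
$$

It therefore suffices to show that $L$ maps the polynomials onto a dense subspace of ${\cal H}_-^*$.

Label the four legs of a collision by $i$. Let $\bar E_i=P_0-E_i$ be the energy of the partner of leg $i$. The total cross sections, $v$, $\tilde f$ and $1/\tilde f$ are bounded, and the partner's distribution decreases exponentially. By the symmetries of $dW$, for every leg and every $\omega\ge0$,

$$
\int dW\,(1+\bar E_i^4)\,\omega({\bf p}_i)\le C\sum_a\int_{a,p}f_a\tilde f_a\,\omega_a . \tag{B2}
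$$

The masses are positive, so $E_i\le P_0\le CE_j\bar E_j$. Hence

$$
|\psi_i\phi_j|\le C\,\frac{|\psi_i|}{E_i}\;\bar E_jE_j|\phi_j| .
$$

By Eq. (B2) and the Cauchy–Schwarz inequality, $D$ is bounded on ${\cal H}_-\times{\cal H}_+$. In particular, $L$ maps polynomials into ${\cal H}_-^*$.

Suppose that $\psi\in{\cal H}_-$ annihilates this image. We must show that $\psi=0$. Polynomials are dense in ${\cal H}_+$, so $D(\psi,\phi)=0$ for all $\phi\in{\cal H}_+$.

Let $\chi=\min(1,\Lambda/E)$. Then $\chi^2\psi\in{\cal H}_+$, and $\chi\psi$ is an admissible function in Eq. (3). With signs $\varsigma_i=\pm1$ for incoming and outgoing legs,

$$
D(\chi\psi)=D(\chi\psi)-D(\psi,\chi^2\psi)
=-\frac14\int dW\sum_{i<j}\varsigma_i\varsigma_j(\chi_i-\chi_j)^2\psi_i\psi_j . \tag{B3}
$$

If $E_i\le E_j$, then $0\le\chi_i-\chi_j\le(E_j-E_i)/E_j\le\bar E_i/E_j$. Therefore

$$
(\chi_i-\chi_j)^2|\psi_i\psi_j|\le\bar E_i^2\,\frac{|\psi_i|}{E_i}\,\frac{|\psi_j|}{E_j}.
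$$

The right-hand side is independent of $\Lambda$ and is integrable by Eq. (B2). The integrand of Eq. (B3) tends to zero pointwise as $\Lambda\to\infty$, so $D(\chi\psi)\to0$ by dominated convergence.

Equation (18) and monotone convergence then give $\sum_a\int_{a,p}f_a\tilde f_a\nu_a\psi_a^2=0$. Hence $\psi=0$ and the image is dense. ∎

## Appendix C: The two sides of the valley

Set $m=T=\sigma=1$ and measure energies from the rest mass. With $\phi_0={\bf p}\cdot A{\bf p}$, Eq. (3) gives

$$
\eta\ge\frac{\langle S,\phi_0\rangle^2}{D(\phi_0)},\qquad \langle S,\phi_0\rangle=\frac13\int_pf\,p^2 .
$$

As $\xi\to-\infty$, we have $\langle S,\phi_0\rangle\ge ce^\xi$, $D(\phi_0)\le Ce^{2\xi}$ and $s\le C|\xi|e^\xi$. Thus $F\ge ce^{|\xi|}/|\xi|$.

As $\xi\to+\infty$, the Sommerfeld expansion gives $\langle S,\phi_0\rangle\ge c\,\xi^{5/2}$ and $s\le C\xi^{1/2}$. On a collision sphere $E=P_0/2+q|{\bf P}|u/2$. After integration over the direction of ${\bf P}$ and both azimuths, the measure $q^2d^4P\,d{\bf n}\,d{\bf n}'$ becomes $64\pi^3\,d|{\bf P}|\,dP_0\,dE\,dE'$.

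We also have $|{\bf P}|\le2\sqrt{P_0}$ and $|\Delta\phi_0|\le CP_0$. Extend the $E$ and $E'$ integrals to the whole real line, and put $\zeta=P_0-2\xi$. Then

$$
\int dE\,f(E)f(P_0-E)=\frac{\zeta}{e^\zeta-1},\qquad
\int dE'\,\tilde f(E')\tilde f(P_0-E')=\frac{\zeta}{1-e^{-\zeta}} ,
$$

so that

$$
D(\phi_0)\le C\int_0^\infty dP_0\,P_0^{5/2}\,\frac{\zeta^2}{4\sinh^2(\zeta/2)}\le C\,\xi^{5/2}.
$$

It follows that $\eta\ge c\,\xi^{5/2}$ and $F\ge c\,\xi^2$.

## References

1. P. Kovtun, D. T. Son and A. O. Starinets, Phys. Rev. Lett. **94**, 111601 (2005).
2. L. P. Csernai, J. I. Kapusta and L. D. McLerran, Phys. Rev. Lett. **97**, 152303 (2006).
3. M. Prakash, M. Prakash, R. Venugopalan and G. Welke, Phys. Rep. **227**, 321 (1993).
4. J.-W. Chen, Y.-H. Li, Y.-F. Liu and E. Nakano, arXiv:hep-ph/0703230.
5. K. Itakura, O. Morimatsu and H. Otomo, arXiv:0711.1034.
6. A. Wiranata, V. Koch, M. Prakash and X.-N. Wang, arXiv:1307.4681; A. Dash, S. Samanta and B. Mohanty, arXiv:1905.07130.
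7. J.-B. Rose et al., arXiv:1709.03826; J. Hammelmann et al., arXiv:2307.15606.
8. O. Ohanaka and Z.-W. Lin, arXiv:2602.08155.
9. M. A. Ross and Z.-W. Lin, arXiv:2606.21722.
10. D. Wagner, V. E. Ambruș and E. Molnár, arXiv:2309.09335.
11. H. H. Jensen, H. Smith and J. W. Wilkins, Phys. Rev. **185**, 323 (1969); H. Smith and H. H. Jensen, *Transport Phenomena* (Oxford, 1989).
12. C. Baranger and C. Mouhot, Rev. Mat. Iberoam. **21**, 819 (2005); E. S. Daus, A. Jüngel, C. Mouhot and N. Zamponi, arXiv:1504.05416.
13. M. Dudyński and M. L. Ekiel-Jeżewska, Commun. Math. Phys. **115**, 607 (1988); R. M. Strain, M. Taylor and R. Velozo Ruiz, arXiv:2606.00175.
14. L. Gavassino, arXiv:2607.10148.
15. P. G. Doyle and J. L. Snell, *Random Walks and Electric Networks* (MAA, 1984).
16. S. R. de Groot, W. A. van Leeuwen and Ch. G. van Weert, *Relativistic Kinetic Theory* (North-Holland, 1980); A. Wiranata and M. Prakash, arXiv:1203.0281.
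17. S. Chapman and T. G. Cowling, *The Mathematical Theory of Non-Uniform Gases*, 3rd ed. (Cambridge, 1970).
18. P. Danielewicz, Phys. Lett. B **146**, 168 (1984); P. Massignan, G. M. Bruun and H. Smith, Phys. Rev. A **71**, 033607 (2005).
19. X.-G. Deng, D.-Q. Fang and Y.-G. Ma, arXiv:2401.02293.
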